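\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}\newcommand{\QQ}{\mathbb Q}
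\newcommand{\CC}{\mathbb C}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ord}{ord}

\title[Extensions and functoriality of crepant resolutions]{Extensions and functoriality of crepant resolutions by Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a crepant resolution, by a smooth Artin stack, of any open subset of a log-terminal variety extends to a crepant resolution of the whole variety. We also construct a canonical crepant resolution. It commutes with quasi-\'etale morphisms, smooth morphisms and products, and it is Vistoli's canonical stack over the locus of quotient singularities. Each result contains the existence theorem of Satriano and Usatine. Finally, we show that the dimensions of the stabilizers cannot be bounded, already for terminal threefolds.
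\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Crepant resolutions tie the geometry of a singular variety to its stringy invariants and, through the McKay correspondence, to representation theory. Most singularities have no crepant resolution by a variety, and stacks supply the missing ones. A variety with quotient singularities has Vistoli's canonical stack \cite{Vis}, whose orbifold invariants are its stringy invariants \cite{Yas}. A toroidal embedding has Satriano's canonical Artin stack \cite{Sat}. Many moduli spaces are resolved by their moduli stacks.

Satriano and Usatine proved that in characteristic $0$ every log-terminal variety has a crepant resolution by a smooth Artin stack, which is an isomorphism over the smooth locus \cite[Theorem 1.1]{SU}. They later proved the converse \cite[Theorem 1.4]{SU2}, and Landi has applied their theorem to minimal log discrepancies \cite{Lan}. Their construction begins with a log resolution, which has two costs. First, it discards any crepant resolution that is already available over part of the singular locus. Second, it lacks the formal properties of Vistoli's stack. For instance, it does not turn $\bA^n/G$ into $[\bA^n/G]$.

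In this paper, we:
\begin{enumerate}
\item extend arbitrary crepant resolutions from open subsets (Theorem \ref{thm:extend});
\item construct a crepant resolution with the functoriality of Vistoli's stack (Theorem \ref{thm:canonical}).
\end{enumerate}
We work over an algebraically closed field $k$ of characteristic $0$. Definitions are given in Subsections \ref{ss:further} and \ref{ss:conv}.

\begin{theorem}\label{thm:extend}
Let $Y$ be a log-terminal variety, let $U\subset Y$ be a non-empty open subset, and let $\cX_U\to U$ be a crepant resolution. Then there is a crepant resolution $\cX\to Y$ with $\cX\times_YU\simeq\cX_U$.
\end{theorem}

The theorem of Satriano and Usatine is the case $\cX_U=U=Y^{\sm}$. We make no assumption on the stabilizers of $\cX_U$, and we do not assume that it is a global quotient.

\begin{theorem}\label{thm:canonical}
One can assign to every log-terminal variety $Y$ a crepant resolution $\cX(Y)\to Y$, with good moduli space projective over $Y$, and to every smooth or quasi-\'etale morphism $f\colon Y'\to Y$ a lift $\cX(f)\colon\cX(Y')\to\cX(Y)$, compatibly with composition, so that the following hold.
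\begin{enumerate}[(a)]
\item If $f$ is quasi-\'etale, then $\cX(f)$ is \'etale and identifies $\cX(Y')$ with the normalization of $\cX(Y)\times_YY'$. If $f$ is moreover finite and Galois with group $\Gamma$, then $\cX(Y)\simeq[\cX(Y')/\Gamma]$.
\item If $f$ is smooth, then $\cX(Y')\simeq\cX(Y)\times_YY'$.
\item There are natural isomorphisms $\cX(Y_1\times Y_2)\simeq\cX(Y_1)\times\cX(Y_2)$, compatible with permuting and regrouping factors.
\item Over the locus where $Y$ has quotient singularities, $\cX(Y)$ is Vistoli's canonical stack. In particular, $\cX(Y)\to Y$ is an isomorphism over $Y^{\sm}$.
\end{enumerate}
\end{theorem}

The main point is (a). The usual resolution invariants are not preserved by quasi-\'etale covers, since such a cover of a singular point can be smooth.

\subsection{Statement of further results}\label{ss:further}

Let $\cX$ be a smooth integral stack, and let $\cX\to Y$ be a morphism to a $\QQ$-Gorenstein variety which is an isomorphism over a dense open subset. Comparing $\det L_\cX$ with the pullback of $K_Y$ over that subset defines a $\QQ$-divisor $K_{\cX/Y}$ \cite[Definition 1.6]{SU}. The same definition applies if $Y$ is a smooth stack. These divisors are additive in towers and commute with smooth base change \cite[Lemma 8.2]{SU}.

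\begin{definition}[\cite{SU,SU2}]
A \emph{crepant resolution} is a morphism $\cX\to Y$ as above such that $\cX$ is of finite type with affine diagonal, $\cX$ has a good moduli space which is proper over $Y$, and $K_{\cX/Y}=0$.
\end{definition}

Call a stack \emph{admissible} if it is smooth, integral and of finite type over $k$, has affine diagonal and a separated good moduli space, and contains a dense open subscheme. Theorem \ref{thm:extend} rests on a version of Nagata's compactification theorem.

\begin{theorem}\label{thm:nagata}
Every admissible stack is a saturated open substack of an admissible stack whose good moduli space is proper.
\end{theorem}

Theorem \ref{thm:canonical} has the following consequences.

\begin{corollary}\label{cor:can}
Let $Y$ be log-terminal. Then $Y^{\sm}\subset\cX(Y)$ induces an isomorphism of \'etale fundamental groups. If $Y$ is quasi-projective of dimension at least $2$, then $\cX(\Sym^nY)\simeq[\cX(Y)^n/S_n]$.
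\end{corollary}

The extension in Theorem \ref{thm:extend} depends on choices, and we do not claim that $\cX(Y)$ has the smallest possible stabilizers. One might hope at least for stabilizers whose dimension is bounded in terms of $\dim Y$. No construction can achieve this.

\begin{theorem}\label{thm:unbounded}
Let $k=\CC$ and $\ell\geq1$. Every crepant resolution of the Gorenstein terminal threefold $xy=z^2+w^{2\ell+1}$ has a stabilizer of dimension at least $2\ell$.
\end{theorem}

Several ideas come from earlier work. The stacks of framed bundles in Section \ref{sec:cancel} are those of \cite[\S8]{SU}. The use of Ferrand pushouts for compactification follows Temkin and Tyomkin \cite{TT}, and tame Deligne--Mumford stacks were compactified by Rydh \cite{Ry3}. Extending an orbifold by applying Kirwan's procedure to its frame bundle is an argument of Xu, recorded in \cite[\S3]{LT}; see \cite{KO} for the analytic problem. Our induction on codimension is modelled on \cite{Tem}. Stacks are used to preserve normal crossings in \cite{AT,BB,Wlo}. For that purpose we use the elementary Lemma \ref{l:seven}.

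\subsection{Conventions}\label{ss:conv}
Varieties are integral and separated. Disconnected normal schemes are treated one component at a time. An open subset is \emph{big} if its complement has codimension at least $2$. A morphism of normal integral schemes is \emph{quasi-\'etale} if it is dominant, quasi-finite, and \'etale in codimension $1$. By purity of the branch locus, it is then \'etale over the regular locus. A \emph{normal crossings} divisor is one which is simple normal crossings (snc) on a smooth cover. An open substack is \emph{saturated} if it is the preimage of an open subset of the good moduli space. We use the basic properties of good moduli spaces \cite{Alp} freely.

\section{Slices and saturated blow-ups}

Stacks in this section are Noetherian with affine diagonal. We first recall four results.

\smallskip\noindent\textbf{Slices} \cite[Theorem 1.1 and \S\S3--4]{AHR}. Let $x$ be a $k$-point with reductive stabilizer $G$ of a finite type $k$-stack $\cX$. There are an affine $G$-scheme $W$, a fixed point $w$, and an affine \'etale morphism $[W/G]\to\cX$ which sends $w$ to $x$ and identifies the stabilizers. We also use Luna's fundamental lemma. Let $\cW\to\cX$ be an affine \'etale morphism of finite type stacks with good moduli spaces. Suppose that it sends a closed point $w$ to a closed point and identifies the stabilizers. Then, on a saturated neighborhood of $w$, it is the base change of an \'etale morphism of good moduli spaces.

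\smallskip\noindent\textbf{Saturated blow-ups} \cite[\S3]{ER}. Let $\pi\colon\cX\to X$ be a good moduli space, let $\cI$ be an ideal, and let $\cF$ be the exceptional divisor of its blow-up. The \emph{saturated blow-up} is the open substack of the blow-up on which $\cO(-n\cF)$ is generated by a local section of $\pi_*\cI^n$ for some $n>0$. Its good moduli space is the blow-up of $\pi_*\cI^n$ for sufficiently divisible $n$. It commutes with flat base change on $X$, and it is an isomorphism over every saturated open substack that misses the center. By the definition, its stabilizers act on the fibers of $\cO(\cF)$ through finite groups.

\smallskip\noindent\textbf{Reduction of stabilizers} \cite[Theorem 2.11]{ER}. Let $\cX$ be admissible, with a dense saturated open substack which is Deligne--Mumford, and let $\cD$ be an snc divisor. The locus of maximal stabilizer dimension is smooth. Repeatedly taking the saturated blow-up of this locus leads, through smooth stacks, to a separated Deligne--Mumford stack. On it the preimages of $\cD$ and of the centers form an snc divisor.

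\smallskip\noindent\textbf{Principalization} \cite[Theorems 1.1.11 and 1.1.13]{Tem}. Let $\cX$ be an integral quasi-excellent stack of characteristic $0$, and let $\cU$ be a dense regular open substack. There is a sequence of blow-ups with centers off $\cU$, ending in a regular stack in which the complement of $\cU$ is an snc divisor. It is functorial for regular morphisms.

\begin{lemma}\label{l:boundary}
In the situation of the last paragraph, suppose that $\cX$ has a good moduli space $X$ and that $\cU$ is saturated.
\begin{enumerate}[(a)]
\item There is a sequence of saturated blow-ups with centers off $\cU$, ending in a regular stack in which the complement of $\cU$ is an snc divisor $\bigcup\cD_i$. It commutes with regular surjective base change on $X$.
\item After further such saturated blow-ups, all stabilizers act on the fibers of each $\cO(\cD_i)$ through finite groups.
\end{enumerate}
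\end{lemma}
\begin{proof}
For (a), follow the principalization sequence. At each step restrict the center to the open substack obtained so far, and take its saturated blow-up. The result is open in the principalization. For (b), take the saturated blow-up of each $\cD_i$ in turn. Each of these is an open immersion, so the properties already obtained persist.
\end{proof}

\begin{lemma}\label{l:transverse}
Let $\cX$ be admissible, and let $[W/G]$ be a slice at a closed point $x$. Then $G$ acts faithfully on $T_wW$. Suppose that $x$ lies on a smooth integral divisor $\cD$ and that $G^0$ acts trivially on the fiber of $\cO(\cD)$. Then $W^{G^0}$ is smooth and transverse to $\cD$ at $w$, and $\cD$ has finite generic stabilizer.
\end{lemma}
\begin{proof}
The kernel of the action on $T_wW$ acts trivially near $w$. It is therefore trivial, since $[W/G]\to\cX$ is representable and \'etale.

By reductivity, $\cD$ has a semi-invariant equation $t$ near $w$, and $t$ is $G^0$-invariant. Choose a $G$-stable complement to $\fm_w^2$ in $\fm_w$ containing $t$. It defines an equivariant map $W\to V'\oplus L$, \'etale at $w$, such that $\cD$ is locally the preimage of $V'$ and $G^0$ acts trivially on the line $L$. Equivariant \'etale maps preserve identity components of stabilizers, so we may work on $V'\oplus L$. There the fixed subspace contains $L$. Moreover, $G^0$ has finite generic stabilizer on $V'$ because it does on $V'\oplus L$.
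\end{proof}

\section{Cancelling a normal crossings discrepancy}\label{sec:cancel}

We need the construction of \cite[\S8]{SU} for divisors which may cross themselves.

\begin{proposition}\label{p:cancel}
Let $\cZ$ be an admissible stack, and let $D$ be an effective divisor with normal crossings support. There are an admissible stack $\cF(\cZ,D)$ and a good moduli space morphism $p\colon\cF(\cZ,D)\to\cZ$, which is an isomorphism away from $D$, such that
\[
K_{\cF(\cZ,D)/\cZ}=-p^*D.
\]
The construction commutes with smooth base change and with products, compatibly with composition and with permuting and regrouping factors.
\end{proposition}
\begin{proof}
For an effective Cartier divisor $H$ on a scheme $T$, let $\cM_r(H)\to T$ classify a rank $r$ vector bundle $\cE$, a map $\alpha\colon\cO^r\to\cE$, and an isomorphism $\det\cE\simeq\cO(H)$ carrying $\det\alpha$ to the canonical section. It is an isomorphism away from $H$. It is the pullback of the good moduli space map $\det\colon[\Mat_r/\SL_r]\to\bA^1$ along a local equation for $H$.

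Suppose first that $\cZ=T$ is a scheme and that $D=\sum(r_i-1)H_i$ has snc support, with the $H_i$ prime and $r_i\geq2$. Let $\cF(T,D)$ be the fiber product of the $\cM_{r_i}(H_i)$ over $T$. Locally it is \'etale over $\bA^m\times\prod[\Mat_{r_i}/\SL_{r_i}]$. Hence it is smooth, it contains $T\setminus D$ as a dense open subset, and $p$ is a good moduli space morphism with affine diagonal.

To find the relative canonical divisor, put $t=\det$ on $\Mat_r$. The canonical bundle of $[\Mat_r/\SL_r]$ is trivialized by the coordinate volume form $dx$. Over $\GL_r$, the pullback of $dt$ corresponds to $dt\wedge\nu$, where $\nu$ is the invariant volume form along the orbits. Both $t^{-1}dt\wedge\nu$ and $t^{-r}dx$ are invariant volume forms on $\GL_r$. So $dt\wedge\nu$ is a constant multiple of $t^{1-r}dx$, as required. This recovers \cite[Proposition 8.4]{SU}.

Near a point of $T$, only the $H_i$ through that point contribute to $\cF(T,D)$. A smooth morphism $g\colon T'\to T$ matches the branches through a point with those through its image. The tautological isomorphisms $\cM_r(g^*H)\simeq g^*\cM_r(H)$ therefore glue to $\cF(T',g^*D)\simeq g^*\cF(T,D)$, compatibly with composition. The same description gives the assertion about products. Finally, $2$-isomorphisms between these isomorphisms are unique, because the stacks are reduced, have separated diagonal, and are generically schemes. So all coherence conditions hold, and smooth descent gives the general case.
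\end{proof}

Effectivity will come from the following standard fact.

\begin{lemma}\label{l:positive}
Let $Y$ be log-terminal, and let $\cZ\to Y$ be a morphism from an admissible stack which is an isomorphism over a dense open subset. A prime divisor on $\cZ$ with finite generic stabilizer has coefficient greater than $-1$ in $K_{\cZ/Y}$.
\end{lemma}
\begin{proof}
The stack is Deligne--Mumford near the generic point of the divisor. Lift the divisor to a prime divisor $F$ on an \'etale chart. Then $\ord_F$ restricts to $e\cdot\ord_E$ on $k(Y)$, for some divisor $E$ over $Y$ and some $e\geq1$. By the Hurwitz formula the coefficient is $ea-1$, where $a>0$ is the log discrepancy of $E$.
\end{proof}

\section{Compactification: proof of Theorems \ref{thm:extend} and \ref{thm:nagata}}

A global quotient is easy to compactify by geometric invariant theory. The strata of an admissible stack turn out to be global quotients. We compactify them one at a time and attach the results to the stack, using two further tools.

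\smallskip\noindent\textbf{Pushouts} (\cite[\S4]{AHHR}; see \cite{TT} for algebraic spaces). Let $\cT\to\cX$ be a closed immersion and $\cT\to\cT'$ an affine morphism of quasi-compact quasi-separated stacks. The pushout $\cP$ exists among quasi-separated algebraic stacks. The resulting square is cartesian, $\cX\to\cP$ is affine, $\cT'\to\cP$ is a closed immersion, and $\cO_\cP=\cO_\cX\times_{\cO_\cT}\cO_{\cT'}$. The square remains a pushout after flat base change. A pushout of algebraic spaces (resp.\ affine schemes) is an algebraic space (resp.\ affine scheme). A cartesian \'etale morphism between such diagrams of algebraic spaces induces an \'etale morphism of pushouts.

\smallskip\noindent\textbf{Approximation} (\cite{Ry2} and \cite[Theorems C and D]{Ry1}). A quasi-compact quasi-separated stack (resp.\ algebraic space) over $k$ is an inverse limit of finite type ones, with affine and schematically dominant projections. If the limit is affine, is separated, or has affine diagonal, then the same eventually holds for the terms.

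\begin{lemma}\label{l:attach}
Let $\cX$ and $\cT'$ be finite type stacks with affine diagonal and with good moduli spaces $X$ and $T'$, where $X$ is separated and $T'$ is proper. Let $T\subset T'$ be the complement of a locally principal closed subspace, and let $\cT:=\cT'\times_{T'}T\to\cX$ be a closed immersion. Then $\cX$ is a saturated open substack of a finite type stack with affine diagonal and a separated good moduli space, in which the closure of $T$ is proper.
\end{lemma}
\begin{proof}
Form $\cP=\cX\amalg_\cT\cT'$ and $P=X\amalg_TT'$. There is an induced map $\cP\to P$.

\emph{Step 1: local form.} A small affine chart of $\cP$ or $P$ has ring $A=B\times_{C[1/t]}C$, where $B\to C[1/t]$ is surjective with kernel $I$. Lift $t$ to $A$. After inverting an element of $1+I$, the element $t$ is a unit of $B$, and then
\begin{equation}\label{eq:div}
I=tI,\qquad B=A[1/t].
\end{equation}
Away from $V(I)$, the spectra of $A$ and $B$ agree. So $X$ is open in $P$, and $\cX$ is its preimage in $\cP$.

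The stack $\cP$ has affine diagonal. Indeed, if $Q\to\cP$ is a smooth cover by an affine scheme, then $Q\times_\cP Q$ is a pushout of affine schemes.

\emph{Step 2: $P$ is separated.} Let $R$ be a strictly henselian valuation ring, and let $a,b\colon\Spec R\to P$ agree at the generic point. If that point maps to $T'$, then both maps factor through $T'$ and are equal. Otherwise $a^{-1}(X)$ and $b^{-1}(X)$ are non-empty affine open subsets of $\Spec R$. We may assume that $a^{-1}(X)=\Spec R_\fp$ is the smaller one. Since $X$ is separated, $a=b$ on it.

If $\fp$ is not maximal, then $a$ factors through a chart satisfying \eqref{eq:div}. Hence $R_\fp=R[1/t]$ and $IR\subset\bigcap_nt^nR=\fp$. So $a$ and $b$ send $\fp$ to $T$. Their restrictions to $\Spec R/\fp$ factor through $T'$, and are equal. Since $\Spec R$ is the pushout of $\Spec R_\fp$ and $\Spec R/\fp$ along $\Spec\kappa(\fp)$, we get $a=b$.

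\emph{Step 3: \'etale locally on $P$, we have $\cP=[\Spec A/G]$ with $G$ reductive.} Over $X$ this follows from the slice theorem and Luna's lemma. Let $x$ be a closed point of $\cT'$, with stabilizer $G$. Write $\cP=\varprojlim\cP_\mu$ by approximation. For large $\mu$, the stack $\cP_\mu$ has affine diagonal, and $\cT'\to\cP_\mu$ is a closed immersion because $\cT'$ is of finite type. Take a slice of $\cP_\mu$ at $x$, and pull it back to an affine \'etale map $\cW=[\Spec A/G]\to\cP$.

Let $\cW_\cX,\cW_\cT,\cW_{\cT'}$ be its three restrictions, and let $W_X,W_T,W_{T'}$ be their good moduli spaces, which are affine. Taking invariants is exact, so
\[
W:=\Spec A^G=W_X\amalg_{W_T}W_{T'}.
\]
Apply Luna's lemma at the point over $x$. After inverting an element of $A^G$, the map $\cW_{\cT'}\to\cT'$ is the base change of an \'etale map $W_{T'}\to T'$. Then $\cW_\cX\to\cX$ satisfies the hypotheses of Luna's lemma at every closed point of $\cW_\cT$. The conclusion of that lemma thus holds off a closed subset of $W_X$ disjoint from $W_T$. Some function vanishes on this subset and equals $1$ on $W_T$. It extends by $1$ to an element of $A^G$, which we invert.

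Now $W_X\to X$ and $W_{T'}\to T'$ are \'etale, and both restrict to $W_T\to T$. Hence $W\to P$ is \'etale. The representable \'etale map $\cW\to\cP\times_PW$ is an isomorphism over $\cX$ and over $\cT'$, so it is an isomorphism. These charts cover $T'$ as $x$ varies.

\emph{Step 4: passing to finite type.} Choose finitely many charts $W_\alpha\to P$ as in Step 3 which cover $P$. By approximation, they are pulled back from an affine \'etale cover $\{W_{\alpha,0}\to P_0\}$ of a separated finite type algebraic space $P_0$. We may assume that $X$ is the preimage of an open subset $X_0\subset P_0$.

For large $\mu$ we have a map $\cP_\mu\to P_0$. The torsors of Step 3 descend to $\cP_\mu\times_{P_0}W_{\alpha,0}$, and their total spaces are eventually affine. So $\cP_\mu$ has a good moduli space $X'$ which is affine over $P_0$, and hence separated. The stack $\cX$ is of finite type and is the limit of the $\cP_\mu\times_{P_0}X_0$, with affine schematically dominant projections. So it equals $\cP_\mu\times_{P_0}X_0$ for large $\mu$. Finally, the closure of $T$ in $X'$ lies in the image of the proper space $T'$.
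\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nagata}]
For an admissible stack $\cX$ with good moduli space $X$, let $X_d\subset X$ be the image of the closed locus where the stabilizer has dimension at least $d$. It is closed, it is empty for large $d$, and $X_0=X$. By descending induction, it suffices to assume that $X_{d+1}$ is proper and to embed $\cX$ as a saturated open substack of an admissible stack $\cX''$ with $X''_d$ proper.

Let $\cT\subset\cX$ be the reduced closed substack where the stabilizer has dimension at least $d$. Its good moduli space is $T=X_d$. Put $T^\circ=T\setminus X_{d+1}$, and let $\cT^\circ\subset\cT$ be its preimage. All stabilizers of $\cT^\circ$ have dimension $d$, so all its $k$-points are closed in $\cX$. The complex $L_\cX|_{\cT^\circ}$ is perfect in degrees $0$ and $1$, and $H^1$ of each fiber has dimension $d$. Since $\cT^\circ$ is reduced, its $0$th cohomology sheaf is a vector bundle, whose fibers are the cotangent spaces of the slices. Stabilizers act faithfully on it by Lemma \ref{l:transverse}. Its frame bundle is therefore an algebraic space. This space is cohomologically affine over $T^\circ$, and hence affine over it. Thus
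\[
\cT^\circ=[\Spec_{T^\circ}\cA/G],\qquad G=\GL_n,\qquad\cA^G=\cO_{T^\circ}.
\]

By Nagata's theorem for algebraic spaces \cite{CLO} and a blow-up, $T$ is the complement of an effective Cartier divisor in a proper algebraic space $\overline T$. The subset $X_{d+1}$ is proper, so it is closed in $\overline T$. Let $j\colon T^\circ\to\overline T\setminus X_{d+1}$ be the inclusion. Choose a coherent $G$-submodule $\cB\subset j_*\cA$ which contains $1$ and generates $\cA$ over $T^\circ$. Consider the quotient stack by $G$ of the semistable locus of $\Proj\bigoplus_m\cB^m$. Its good moduli space is projective over $\overline T\setminus X_{d+1}$. Over $T^\circ$ the invariants are generated by $1\in\cB$, so this stack restricts to $\cT^\circ$. Glue it to $\cT$ along $\cT^\circ$. The result is a stack $\cT'$ as in Lemma \ref{l:attach}.

Apply that lemma, pass to the reduced closure of $\cX$, and apply both parts of Lemma \ref{l:boundary}. We get an admissible stack $\cX''$ containing $\cX$ as a saturated open substack, with snc complement $\bigcup\cD_i$. The closure of $X_d$ in $X''$ is proper.

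Let $x\in\cX''$ be a closed point whose stabilizer $G_x$ has dimension at least $d$. By Lemma \ref{l:transverse}, the $G_x^0$-fixed locus in a slice is smooth and is contained in no $\cD_i$ near $x$. So $x$ lies in the closure of $\cT$. Therefore $X''_d$ is the closure of $X_d$, and it is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
Let $\cX_U\subset\overline\cX$ be given by Theorem \ref{thm:nagata}, with good moduli spaces $X_U\subset\overline X$. Since $X_U\to U$ is proper, its graph is closed in $\overline X\times U$. So the graph of $\cX_U\to U$ is closed in $\overline\cX\times U$. Its closure in $\overline\cX\times Y$ restricts to $\cX_U$ over $U$, and has a good moduli space which is proper over $Y$.

Apply both parts of Lemma \ref{l:boundary} to this closure. We obtain an admissible stack $\cZ$ with the same two properties, in which the complement of $\cX_U$ is an snc divisor with components $\cD_i$. Since $\cX_U$ is crepant,
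\[
K_{\cZ/Y}=\sum(a_i-1)\cD_i.
\]
Each $\cD_i$ has finite generic stabilizer by Lemma \ref{l:transverse}. Hence $a_i>0$ by Lemma \ref{l:positive}.

Choose $m>0$ such that all $ma_i$ are integers. Let $\cZ'\to\cZ$ be the stack of $m$th roots $\cD'_i$ of all the $\cD_i$. It is admissible, it has the same good moduli space as $\cZ$, and $K_{\cZ'/Y}=\sum(ma_i-1)\cD'_i$ is integral and effective. By Proposition \ref{p:cancel}, the stack $\cF(\cZ',K_{\cZ'/Y})$ is a crepant resolution of $Y$. It restricts to $\cX_U$ over $U$.
\end{proof}

\section{Polarized orbifold models}

We turn to Theorem \ref{thm:canonical}. Base schemes in this section are normal, integral, separated and excellent over $k$. An \emph{orbifold} is a regular integral separated Deligne--Mumford stack, of finite type over such a base, with trivial generic stabilizer.

Two dominant morphisms of orbifolds which agree generically are uniquely $2$-isomorphic, since the source is normal and the target has finite diagonal. So we may speak of equality of birational orbifolds, and in gluing or descending them no cocycle condition needs to be checked.

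\begin{lemma}\label{l:rigid}
An orbifold is determined by its coarse space and the orders of its stabilizers at points of codimension $1$.
\end{lemma}
\begin{proof}
Over a codimension $1$ point of its coarse space $Z$, an orbifold is a root stack. So two orbifolds $\cZ_1,\cZ_2$ with the same data agree over a big open subset of $Z$. The normalization of the main component of $\cZ_1\times_Z\cZ_2$ is proper, quasi-finite and birational over each $\cZ_i$, and it is \'etale over each by purity. A proper \'etale birational morphism of orbifolds is an isomorphism.
\end{proof}

The next lemma encodes normal crossings in the stack structure.

\begin{lemma}\label{l:seven}
Let $D$ be a reduced divisor on an orbifold $\cZ$.
\begin{enumerate}[(a)]
\item If $D$ has normal crossings, there is an orbifold with the same coarse space whose stabilizer orders are multiplied by $7$ along the components of $D$, and are unchanged along other divisors.
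\item If the stabilizer order along each component of $D$ is divisible by $7$, then $(\cZ,D)$ arises by (a) from an orbifold with a normal crossings divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), extract a $7$th root of each branch on \'etale charts, and glue by Lemma \ref{l:rigid}.

By the same lemma, (b) is \'etale local on the coarse space. So let $\cZ=[\Spec C/H]$, where $C$ is regular and strictly henselian, and the finite group $H$ acts trivially on the residue field and faithfully on $\fm/\fm^2$. Each branch $D_i$ of $D$, for $1\leq i\leq j$, is the fixed locus of an element $h_i$ of order $7$, which acts on $\fm/\fm^2$ as a pseudo-reflection.

Any two of these elements commute. Indeed, their common fixed space has an invariant complement of dimension at most $2$, and we may assume that it has dimension $2$. The two elements then have order $7$ in $\PGL_2$. A finite subgroup of $\PGL_2$ containing an element of order $7$ is cyclic or dihedral, and all its elements of order $7$ have the same fixed points on $\mathbb P^1$. So the two elements are simultaneously diagonalizable.

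We can therefore choose parameters $x_1,\dots,x_n$ such that $h_i$ scales $x_i$ and fixes the others. Then $D_i=V(x_i)$. The group $N=\langle h_1,\dots,h_j\rangle\simeq\mu_7^j$ is normal in $H$, because $H$ permutes the branches and their inertia groups are cyclic. The ring $C^N$ is regular, with parameters $x_1^7,\dots,x_j^7,x_{j+1},\dots,x_n$. So $[\Spec C^N/(H/N)]$ is the required orbifold.
\end{proof}

\begin{definition}
A \emph{model} of $S$ is a pair $M=(\cZ,A)$ with the following properties.
\begin{enumerate}[(i)]
\item $\cZ$ is an orbifold, and $\cZ\to S$ is proper and an isomorphism over a big open subset.
\item The union of the exceptional prime divisors has normal crossings.
\item $A$ is an exceptional $\QQ$-divisor which is \emph{ample}: a positive multiple of $A$ is pulled back from an $S$-ample Cartier divisor on the coarse space.
\end{enumerate}
\end{definition}

Models pull back along regular morphisms and satisfy smooth descent. Models of varieties have products.

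Let $f\colon S'\to S$ be quasi-\'etale. Since $S$ is normal, $f$ is universally open. So the normalization $\cZ'$ of $(\cZ\times_SS')_{\mathrm{red}}$ is integral. We say that $f^*M$ \emph{exists} if $\cZ'\to\cZ$ is \'etale, and then $f^*M:=(\cZ',A|_{\cZ'})$ is a model. By purity, existence can be tested in codimension $1$ on $\cZ$. Conversely, let $f$ be finite and Galois with group $\Gamma$, and let $M'=(\cZ',A')$ be a $\Gamma$-invariant model of $S'$. Then $[\cZ'/\Gamma]$ defines the unique model of $S$ which pulls back to $M'$.

Let $M$ be a model of a big open subset $U$ of a normal variety $Y$. An extension of $M$ to a larger open subset is \emph{small} if the preimage of $U$ in it is big.

\begin{lemma}\label{l:max}
\begin{enumerate}[(a)]
\item A small extension to a given open subset is unique. Hence $M$ has a largest small extension $M^{\max}$.
\item Let $f\colon Y'\to Y$ be smooth, or let it be quasi-\'etale and suppose that $f^*M$ exists. Then $f^*(M^{\max})$ exists and equals $(f^*M)^{\max}$.
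\item $(M_1\times M_2)^{\max}=M_1^{\max}\times M_2^{\max}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The coarse space of a small extension $\pi$ is $\Proj\bigoplus_m\pi_*\cO(mNA)$ for sufficiently divisible $N$. By smallness, this algebra is the direct image of its restriction to $U$. Now apply Lemma \ref{l:rigid}.

(b) The pullback exists by purity, and it is a small extension of $f^*M$. Since $f$ is open, it remains to prove the following: if $f$ is surjective and $f^*M$ has a small extension $M'$ to $Y'$, then $M$ has a small extension to $Y$.

If $f$ is smooth, the two pullbacks of $M'$ to $Y'\times_YY'$ agree by (a), so $M'$ descends. If $f$ is quasi-\'etale, the smooth case lets us work \'etale locally, so we may assume that $f$ is finite. The Galois closure of a finite \'etale cover is \'etale. Hence the pullback of $M$ to the Galois closure of $f$ exists, and by purity so does that of $M'$. We may thus assume that $f$ is Galois. Then $M'$ is invariant by (a), and its quotient is a small extension of $M$.

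(c) The right side is a small extension of $M_1\times M_2$. Suppose that the left side is defined on a neighborhood $W$ of a closed point $(y_1,y_2)$. Let $V_2\subset Y_2$ be a dense open subset over which $M_2$ is trivial. The projection $W\cap(Y_1\times V_2)\to Y_1$ is smooth, and its image contains $y_1$. By (b), $M_1^{\max}$ is defined at $y_1$. The same argument applies to $y_2$.
\end{proof}

\section{Extending a model across a point}

A \emph{germ} is the spectrum $S=\Spec R$ of the strict henselization of a normal variety at a point of codimension at least $2$, not necessarily closed. We write $\fm$ for the maximal ideal and $S^*$ for the punctured spectrum. A \emph{morphism of germs} $g\colon S'\to S$ is given by an ind-smooth $k$-algebra map, and is required to satisfy $g^{-1}(S^*)=S'^*$. It is regular and faithfully flat. Isomorphisms are examples, as are the maps induced by smooth morphisms at generic points of fibers.

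\begin{proposition}\label{p:local}
There is a rule which extends each model $M$ of $S^*$ to a model $\overline M$ of $S$, such that $\overline{g^*M}=g^*\overline M$ for every morphism of germs $g$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{l:seven}(a) to the exceptional divisor of $M$. Call the resulting orbifold $\cV$, and let $V$ be its coarse space. Note that $\Gamma(\cV,\cO)=R$. Let $N>0$ be least such that $NA$ comes from a Cartier divisor on $V$, and put $\cL=\cO_V(NA)$. These data commute with $g$.

\emph{Step 1: a vector bundle which commutes with $g$.} Stabilizers act faithfully on the fibers of the vector bundle $\Omega_{\cV/k}$. Write
\[
\Omega_{\cV/k}\simeq\cE\oplus\cO^d,
\]
where $\cE$ has no trivial summand. Equivalently, every composite $\cO\to\cE\to\cO$ lies in $\fm$. Stabilizers act faithfully on $\cE$ too.

The bundle $\cE$ is unique up to isomorphism. Indeed, let $\phi=(\phi_{ij})$ be an isomorphism between two such decompositions. Then $\phi_{22}$ is invertible modulo $\fm$, with inverse the corresponding block of $\phi^{-1}$. So $\phi_{22}$ is invertible, and $\phi_{11}-\phi_{12}\phi_{22}^{-1}\phi_{21}$ is an isomorphism of the first summands.

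For a morphism of germs $g$, the module $\Omega_{R'/R}$ is finite and flat, and hence free. Lifting a basis to $\Omega_{R'/k}$ splits the cotangent sequence of $\cV'=\cV\times_SS'$ over $\cV$. So $\Omega_{\cV'/k}$ is the sum of $g^*\cE$ and a trivial bundle. By flat base change for the sections of $\cE$ and $\cE^\vee$, the bundle $g^*\cE$ has no trivial summand. Thus $\cE'\simeq g^*\cE$.

\emph{Step 2: extension to an Artin stack.} Let $P$ be the frame bundle of $\cE$, with group $G=\GL_r$. It is an integral scheme, affine over $V$, and $\cV=[P/G]$. Put
\[
B=\bigoplus_{m\geq0}\Gamma(P,\cL^m).
\]
Each $G$-isotypic component of $B_m$ is the module of sections of a torsion-free coherent sheaf on $S^*$. Such a sheaf embeds in a trivial bundle, so the component is a finite $R$-module. Fix once and for all an enumeration of the irreducible representations of each $\GL_r$. Let $B^{[n]}$ be the $R$-subalgebra generated by the first $n$ isotypic components of $B_0,\dots,B_n$. It is finitely generated, graded and $G$-stable. The stack
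\[
\cZ_0=[(\Proj B^{[n]})^{ss}/G]
\]
has good moduli space $Z_0=\Proj\,(B^{[n]})^G$. This is projective over $S$, since $B_0^G=R$.

For large $n$, the natural rational map identifies $\cV$ with $\cZ_0|_{S^*}$. To see this, note that $\cL$ is ample on $V$, because $S^*$ is quasi-affine. So finitely many invariant sections $s_i$ have affine non-vanishing loci which cover $V$. Each $B_{(s_i)}=\Gamma(P_{s_i},\cO)$ is finitely generated over $R$, so it equals $B^{[n]}_{(s_i)}$ for large $n$. Then $V$ is open in $Z_0$, with preimage $\cV$. As $V$ is proper over $S^*$ and $Z_0$ is integral, $V=Z_0|_{S^*}$.

Take the least $n$ for which this identification holds. By faithfully flat base change, $B^{[n]}$, this least $n$, and $\cZ_0$ all commute with $g$.

\emph{Step 3: extension to an orbifold.} Apply Lemma \ref{l:boundary}(a) to $\cV\subset\cZ_0$. The result is regular, with closed fiber supported on an snc divisor. It is pulled back from an admissible stack over an \'etale neighborhood of the point defining $S$, so reduction of stabilizers applies to it. We obtain an orbifold $\cZ_1$ extending $\cV$, whose reduced closed fiber $F$ is an snc divisor. Its coarse space $Z$ is obtained from $Z_0$ by blow-ups with centers in the closed fiber. The centers in the reduction of stabilizers are the reduced loci of maximal stabilizer dimension, so they commute with $g$. Hence so does $\cZ_1$.

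Let $D\subset\cZ_1$ be the closure of the exceptional divisor of $\cV$. Apply Lemma \ref{l:seven}(a) to $F$, and then Lemma \ref{l:seven}(b) to $D+F$. This gives an orbifold $\overline\cZ$ with coarse space $Z$, whose exceptional divisor $D+F$ has normal crossings. By Lemma \ref{l:rigid}, it extends the orbifold of $M$ and commutes with $g$.

\emph{Step 4: the polarization.} Let $F_i$ be the components of $F$, and write $A$ also for its closure in $\overline\cZ$. Let $\Lambda$ be the set of rational vectors $(b_i)$ such that $A+\sum b_iF_i$ is ample. It is closed under rational convex combinations. It is non-empty, because the description of $Z$ shows that a power of $\cL$ extends to an ample line bundle on $Z$.

Define the height of a rational vector as the largest absolute value of a numerator or denominator of its entries in lowest terms. Let $b$ be the average of the finitely many elements of $\Lambda$ of least height, and put
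\[
\overline M=\Bigl(\overline\cZ,\;A+\sum b_iF_i\Bigr).
\]
On closed fibers, $g$ is an extension of algebraically closed fields. So it induces a bijection of the $F_i$, under which $\Lambda$ and $b$ are unchanged.
\end{proof}

\section{The canonical crepant resolution: proof of Theorem \ref{thm:canonical}}

We apply Proposition \ref{p:local} on universal local covers. Braun's theorem \cite{Bra} states that the smooth locus of a small analytic neighborhood of a complex log-terminal point has finite fundamental group.

\begin{lemma}\label{l:cover}
Let $S$ be the germ of a log-terminal variety $Y$ at a point $y$. Then $S$ has a largest connected finite quasi-\'etale cover $\widetilde S$, which is Galois and is again a germ. Let $f\colon Y'\to Y$ send $y'$ to $y$, and let $S'$ be the germ at $y'$.
\begin{enumerate}[(a)]
\item If $f$ is quasi-\'etale, then $\widetilde{S'}\simeq\widetilde S$ over $S$.
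\item If $f$ is smooth and $y'$ is a generic point of its fiber, then $\widetilde{S'}\simeq\widetilde S\times_SS'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift a transcendence basis of $\kappa(y)$ to $\cO_{Y,y}$, and let $K$ be the algebraic closure of the field it generates over $k$. Then $S$ is the henselization of a log-terminal $K$-variety at a closed point. An infinite tower of connected quasi-\'etale covers of $S$ would be defined over a countable algebraically closed field. It would thus give such a tower over $\CC$, contradicting Braun's theorem. So the regular locus of $S$ has finite \'etale fundamental group, and $\widetilde S$ exists. It spreads out to a quasi-\'etale morphism to $Y$, so it is a germ. Part (a) holds because $S'\to S$ is a finite quasi-\'etale cover.

For (b), the scheme $\widetilde S\times_SS'$ is local, normal, and finite quasi-\'etale over $S'$. We must show that it has no further covers. We may assume that $S=\widetilde S$, that $Y'=Y\times\bA^m$, and that $y'$ is the generic point of $\{y\}\times\bA^m$. Let $h\colon W\to Y'$ be quasi-\'etale, and let $\Sigma\subset Y'$ be the image of its non-\'etale locus. For general $t\in\bA^m(k)$, the scheme $W$ is flat over $\bA^m$ along $W_t$, and $W_t$ is normal and quasi-\'etale over $Y$. Hence $W_t\to Y$ is \'etale over $y$. By the fiberwise criterion, $(y,t)\notin\Sigma$. Since $\Sigma$ is constructible, $y'\notin\Sigma$. Every finite quasi-\'etale cover of $S'$ comes from such an $h$, which proves (b).
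\end{proof}

\begin{proposition}\label{p:model}
Every log-terminal variety $Y$ has a model $M(Y)$ such that $M(Y')=f^*M(Y)$ for all smooth or quasi-\'etale $f\colon Y'\to Y$, and $M(Y_1\times Y_2)=M(Y_1)\times M(Y_2)$. Over the locus of quotient singularities it is Vistoli's stack, with $A=0$.
\end{proposition}
\begin{proof}
Call a model $M$ of a big open subset \emph{maximal} if $M=M^{\max}$. By induction on $c\geq1$, we construct for all $Y$ at once a maximal model $M_c(Y)$ of an open subset $U_c(Y)$ whose complement has codimension greater than $c$. These models, together with their domains, will commute with smooth pullback, quasi-\'etale pullback and products. Each will extend the previous one, so we may take $M(Y)=M_c(Y)$ for large $c$.

Let $M_1(Y)$ be the largest small extension of the trivial model of $Y^{\sm}$. The compatibilities follow from Lemma \ref{l:max}. Vistoli's stack is a small extension of the trivial model, which gives the last assertion of the proposition.

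Let $c\geq2$. Put $U=U_{c-1}(Y)$, and let $\Xi$ be the finite set of points of $Y\setminus U$ which have codimension $c$ in $Y$.

\emph{The model at a point of $\Xi$.} Let $S$ be the germ at $\eta\in\Xi$, and let $\Gamma$ be the Galois group of $\widetilde S\to S$. Then $S^*$ maps to $U$. By induction, the pullback of $M_{c-1}(Y)$ to $\widetilde S^*$ exists. Extend it to $\widetilde S$ by Proposition \ref{p:local}. The extension is invariant under all automorphisms of $\widetilde S$ over $Y$. Its quotient by $\Gamma$ is therefore a model $M_\eta$ of $S$, which extends the pullback of $M_{c-1}(Y)$ and is invariant under all automorphisms of $S$ over $Y$.

This model descends to $T=\Spec\cO_{Y,\eta}$. Indeed, it comes from a model of an \'etale $T$-scheme $T'$ with a single point over $\eta$, and we may assume that this model agrees with $M_{c-1}(Y)$ away from that point. Its two pullbacks to $T'\times_TT'$ agree away from the closed fiber. By invariance, they also agree over the strict henselization at each point of that fiber. So they are equal, and \'etale descent applies.

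\emph{The model $M_c(Y)$.} Spread each of these models out to a neighborhood of its point $\eta$. Shrink the neighborhood so that it meets no other component of $Y\setminus U$, the model agrees with $M_{c-1}(Y)$ over $U$, and each new prime divisor dominates $\overline{\{\eta\}}$. Glue these models to $M_{c-1}(Y)$, and let $M_c(Y)$ be the largest small extension of the result. It has three properties:
\begin{enumerate}[(i)]
\item it extends $M_{c-1}(Y)$;
\item it is defined at each $\eta\in\Xi$, and it pulls back to $M_\eta$;
\item the generic point of each of its prime divisors maps into $U\cup\Xi$.
\end{enumerate}
It is the only maximal model with these properties. Indeed, any two agree over an open subset containing $U\cup\Xi$, and by (iii) both are small extensions of that common restriction.

\emph{Pullbacks.} Let $f\colon Y'\to Y$ be smooth or quasi-\'etale. The set $\Xi'$ for $Y'$ consists of the generic points of the fibers over $\Xi$. If $\eta'\in\Xi'$ maps to $\eta$, then Lemma \ref{l:cover} and Proposition \ref{p:local} show that $M_{\eta'}$ is the pullback of $M_\eta$. In the quasi-\'etale case, the two are the quotients of one orbifold by $\Gamma$ and by a subgroup of $\Gamma$, so the map between them is \'etale. By (i), (iii) and purity, $f^*M_c(Y)$ then exists. In both cases $f^*M_c(Y)$ satisfies (i)--(iii) on $Y'$, and it is maximal by Lemma \ref{l:max}(b). So it equals $M_c(Y')$.

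\emph{Products.} The model $M_c(Y_1)\times M_c(Y_2)$ is maximal by Lemma \ref{l:max}(c), and it satisfies (i) by induction. The set $\Xi$ for $Y_1\times Y_2$ consists of the generic points of $\overline{\{\eta_1\}}\times Y_2$ and $Y_1\times\overline{\{\eta_2\}}$, where $\eta_i$ runs over the set $\Xi$ for $Y_i$. This gives (iii). Near a point of the first kind, the projection to $Y_1$ is smooth and the product model is the pullback of $M_c(Y_1)$. So (ii) holds there by the previous paragraph. Points of the second kind are symmetric. Hence the product is $M_c(Y_1\times Y_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Let $\cZ(Y)$ be the orbifold of $M(Y)$, and put $D_Y=K_{\cZ(Y)/Y}$. This divisor is exceptional, so its support has normal crossings. It commutes with smooth pullback, quasi-\'etale pullback and products. Locally $Y$ has an index one cover, which is quasi-\'etale and has Cartier canonical divisor. The induced map of orbifolds is \'etale and surjective, so $D_Y$ is integral. It is then effective by Lemma \ref{l:positive}. Put
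\[
\cX(Y)=\cF(\cZ(Y),D_Y).
\]
By Proposition \ref{p:cancel}, this is a crepant resolution. Its good moduli space is the coarse space of $\cZ(Y)$, which is projective over $Y$.

For smooth or quasi-\'etale $f$, Propositions \ref{p:model} and \ref{p:cancel} give
\[
\cX(Y')\simeq\cX(Y)\times_{\cZ(Y)}\cZ(Y'),
\]
compatibly with composition. This defines $\cX(f)$ and proves (b). In the quasi-\'etale case, $\cX(f)$ is \'etale, and the smooth stack $\cX(Y')$ is finite, surjective and birational over $\cX(Y)\times_YY'$. So it is the normalization. In the Galois case $\cZ(Y')\to\cZ(Y)$ is a $\Gamma$-torsor, and hence so is $\cX(f)$. This proves (a). The same two propositions give (c). Finally, (d) holds because $D_Y$ vanishes over the locus of quotient singularities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:can}]
Restriction of finite \'etale covers from $\cX(Y)$ to $Y^{\sm}$ is fully faithful, since $\cX(Y)$ is normal. A connected finite \'etale cover of $Y^{\sm}$ extends to a finite quasi-\'etale cover of $Y$. By Theorem \ref{thm:canonical}(a), it extends to a finite \'etale cover of $\cX(Y)$. For the second assertion, apply (a) and (c) to the quasi-\'etale cover $Y^n\to\Sym^nY$.
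\end{proof}

\section{Examples}

The quotient formula in Theorem \ref{thm:canonical}(a) has no analogue for connected groups.

\begin{example}[Connected groups]
The $2\times2$ minors identify the invariant-theoretic quotient of $\Mat_{2\times3}=\bA^6$ by $\SL_2$ with $\bA^3$. The quotient map is a torsor away from the matrices of rank at most $1$, which have codimension $2$. Both varieties are smooth, and $[\bA^6/\SL_2]\not\simeq\bA^3$. So a resolution which preserves smooth varieties cannot commute with this quotient.
\end{example}

We end by showing that large stabilizers are unavoidable.

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Let $Y$ be the threefold, and let $\cX\to Y$ be a crepant resolution whose stabilizers have dimension at most $s$. We locate the poles of the stringy function $E_{\mathrm{st}}(Y;u,v)$ in two ways. Put $q=uv$.

Let $\cZ\to\cX$ be the reduction of stabilizers. In a slice $[W/G]$ at a closed point of a center, the center is $W^{G^0}$. Its codimension is at most $\dim W=3+\dim G\leq3+s$. Stabilizers act through finite groups on the line bundle of each earlier exceptional divisor. So by Lemma \ref{l:transverse} and induction, each center is transverse to each earlier exceptional divisor, and the total transform of that divisor is its strict transform. Since $K_{\cX/Y}=0$, we get
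\[
K_{\cZ/Y}=\sum(a_i-1)\cD_i,\qquad 1\leq a_i\leq3+s,
\]
where $\bigcup\cD_i$ is snc and the integers $a_i$ are the codimensions of the components of the centers.

The orbifold $\cZ$ is proper and birational over $Y$. By Yasuda's transformation rule \cite{Yas}, $E_{\mathrm{st}}(Y)$ is the integral of $q^{\sigma-\ord K_{\cZ/Y}}$ over the twisted arcs of $\cZ$. Here $\sigma$ is a locally constant rational-valued function on the inertia stack. Stratify each component of the inertia stack by the set $I$ of divisors $\cD_i$ through the point. Over one stratum, the order of a twisted arc along $\cD_i$, for $i\in I$, is $\theta_i+n_i$, where $\theta_i\in(0,1]$ is fixed and $n_i\geq0$ is an integer. The arcs with given $(n_i)$ have measure $q^{-\sum n_i}$ times a fixed Laurent polynomial. Summing the geometric series shows that
\begin{equation}\label{eq:poles}
E_{\mathrm{st}}(Y)\prod_i(q^{a_i}-1)\in\mathbb Z[u,v,q^{\pm1/m}]\quad\text{for some }m.
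\end{equation}

On the other hand, blow up the singular point of $Y$ repeatedly. After $j\leq\ell$ steps the local equation is $xy=z^2+w^{2(\ell-j)+1}$, and the newest divisor $E_j=\{w=0\}$ has log discrepancy $j+1$. For $j=\ell$ the threefold is smooth and $E_\ell$ is a quadric cone. Blowing up its vertex gives a log resolution. The last divisor is a plane of log discrepancy $2\ell+3$. Among the other divisors it meets only $E_\ell$, along a conic.

Batyrev's formula \cite{Bat} expresses $E_{\mathrm{st}}(Y)$ as a sum over the strata of this resolution. Each stratum contributes its Hodge--Deligne polynomial, multiplied by $(q-1)/(q^a-1)$ for every divisor of log discrepancy $a$ containing it. The two strata in the plane contribute
\[
\frac{q-1}{q^{2\ell+3}-1}\left(q^2+\frac{q^2-1}{q^{\ell+1}-1}\right)=\frac{(q-1)(q^{\ell+3}-1)}{(q^{2\ell+3}-1)(q^{\ell+1}-1)}.
\]
This has a pole where $q$ is a primitive $(2\ell+3)$th root of unity, and no other stratum contributes a pole there. By \eqref{eq:poles}, $2\ell+3$ divides some $a_i$. Hence $2\ell+3\leq3+s$.
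\end{proof}

\end{document}
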